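# The inversion number of a tournament: NP-completeness, the random case, and a new extremal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a tournament can be made transitive by at most $k$ inversions is NP-complete. This confirms a conjecture of Bang-Jensen, da Silva and Havet. We also determine the inversion number of a random $n$-vertex tournament up to two explicit consecutive values, which equal $n-(1+o(1))\sqrt{2n\log n}$. Finally, we improve the upper bound for all tournaments from $n-\log n$ to $n-(\frac14-o(1))\log^2 n$.

## 1. Introduction

To *invert* a vertex set in an oriented graph is to reverse all arcs inside it. The *inversion number* $\operatorname{inv}(T)$, studied first by Belkhechine, Bouaziz, Boudabbous and Pouzet [8], is the least number of inversions that make $T$ acyclic. Let $\operatorname{inv}(n)$ be its maximum over $n$-vertex tournaments. Logarithms are to base 2 and matrices are over $\mathbb F_2$.

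### Previous results

For general oriented graphs, deciding $\operatorname{inv}\le k$ is NP-complete for $k=1$ (Bang-Jensen, da Silva and Havet [5]) and for every fixed $k\geq1$ (Alon, Powierski, Savery, Scott and Wilmer [1]). Tournaments behave differently: for them the problem is solvable in time $O_k(n^2)$ [1]; see [2] for recent extensions. It was conjectured in [5], and again in [1], that the tournament problem is NP-complete when $k$ is part of the input. One obstacle to building a reduction from gadgets is that the inversion number is far from additive, even over strong components [6, 15].

A random tournament satisfies $\operatorname{inv}(T)\ge n-\sqrt{2n\log n}$ with high probability [1]. Aubian et al. [3] independently proved a similar bound. To my knowledge, the best upper bound, even for random tournaments, was $n-\lceil\log(n+1)\rceil$ [1, 3].

### New results

**Theorem 1.** Given a tournament $T$ and an integer $k$, deciding whether $\operatorname{inv}(T)\le k$ is NP-complete. Deciding whether $\operatorname{inv}(T)=k$ is NP-hard.

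The conjecture is worded with "$=$" in [5] and with "$\le$" in [1]. By Theorem 1, the equality version cannot lie in NP unless NP = coNP.

The main step is an exact formula. Let $\operatorname{mr}(G)$ be the least rank of a matrix that agrees with the adjacency matrix of $G$ off the diagonal. For a graph $G$ on $v_1,\dots,v_m$, define $T_G$ as follows. Start with the transitive tournament
$$v_1<w_1<v_2<\dots<w_{m-1}<v_m,$$
and reverse the arcs corresponding to edges of $G$. Write $G+K_2$ for $G$ with a disjoint edge added.

**Theorem 2.** For every graph $G$, $\operatorname{inv}(T_{G+K_2})=\operatorname{mr}(G)+1$.

The same framework gives two further results.

**Theorem 3.** Define $\kappa>0$ by $\kappa(\kappa+1)/2=\log(2^n n!)$, and let $\varepsilon=n^{-1/4}$. With probability $1-o(1)$, a uniformly random $n$-vertex tournament satisfies
$$n-\lfloor\kappa+\varepsilon\rfloor\le \operatorname{inv}(T)\le n-\lfloor\kappa-\varepsilon\rfloor .$$

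Thus $\operatorname{inv}(T)=n-\lfloor\kappa\rfloor$ with high probability, unless $\kappa$ is within $\varepsilon$ of an integer. Since $\kappa\sim\sqrt{2n\log n}$, the lower bound of [1] has the correct second term for random tournaments.

**Theorem 4.** If $i\geq1$ is an integer and $n\ge i\,2^{i+3}$, then $\operatorname{inv}(n)\le n+1-\lfloor i^2/4\rfloor$. In particular,
$$\operatorname{inv}(n)\le n-\left(\tfrac14-o(1)\right)\log^2 n .$$

The order of magnitude of $n-\operatorname{inv}(n)$ remains open.

### Method

We use the key idea of Buchanan et al. [9] on odd covers. An odd cover is a factorisation of a symmetric matrix over $\mathbb F_2$. Rank therefore bounds its size from below, and a normal form turns a low-rank matrix back into a cover.

A family of inversions making $T$ transitive is an odd cover, by cliques, of the backward arcs of some vertex order. The clique version of this correspondence appears in [10], and it was applied to tournaments in [1, 3, 7]. Our work is to control how the rank changes when the order changes.

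## 2. Ranks and signed orders

Write $\operatorname{null}M=\dim\ker M$. We use the following classical theorem (Lempel [12]).

**Factorisation theorem.** Let $M$ be symmetric of rank $r$. If $M$ has a nonzero diagonal entry, then $M=XX^{\mathsf T}$ for some $X$ with $r$ columns. If its diagonal is zero, then $r$ is even and $r+1$ columns suffice.

A *tournament matrix* is a square matrix $A$ with $A_{uw}+A_{wu}=1$ for $u\ne w$. Its diagonal is arbitrary. It represents the tournament in which $w\to u$ exactly when $A_{uw}=1$.

A *signed order* $\sigma$ is a linear order of the vertices together with a sign $d_u\in\mathbb F_2$ for each vertex $u$. Define $L_\sigma$ by
$$(L_\sigma x)_u=\sum_{w<_\sigma u}x_w+d_ux_u .$$
This matrix represents the transitive tournament of the order. If $A$ represents $T$, then $A+L_\sigma$ is symmetric, and its off-diagonal ones mark the backward arcs of $T$. Following [7], put
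$$\operatorname{tmr}(T)=\min_\sigma\operatorname{rank}(A+L_\sigma).$$

**Lemma 5** ([7]). We have $\operatorname{tmr}(T)\le\operatorname{inv}(T)\le\operatorname{tmr}(T)+1$. The first inequality is an equality if some minimising matrix has a nonzero diagonal entry.

*Proof.* A family of sets with incidence matrix $X$ reverses exactly the arcs $uw$ with $(XX^{\mathsf T})_{uw}=1$. So it makes $T$ transitive if and only if $XX^{\mathsf T}=A+L_\sigma$ for some $\sigma$. Apply the factorisation theorem. ∎

To compare signed orders we use the breakpoint graph of Bafna and Pevzner [4]. Take two points $u^0,u^1$ for each vertex, and two further points $\alpha,\omega$. Given $\sigma$, call $u^{d_u}$ the *entry* of $u$ and $u^{1+d_u}$ its *exit*. Let $\mu_\sigma$ be the perfect matching that joins $\alpha$ to the first entry, each exit to the next entry, and the last exit to $\omega$.

Together with the pairs $u^0u^1$, the matching $\mu_\sigma$ forms a single path from $\alpha$ to $\omega$. In particular, it determines $\sigma$. The union $\mu_\sigma\cup\mu_\tau$ consists of alternating cycles, where a common edge counts as a 2-cycle. The next lemma is a form of the Cohn–Lempel nullity formula [11].

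**Lemma 6.** Consider the $\mathbb F_2$-labellings $\lambda$ of the points that are constant on each cycle of $\mu_\sigma\cup\mu_\tau$ and have $\lambda(\alpha)=0$. The rule $x_u=\lambda(u^0)+\lambda(u^1)$ maps this space isomorphically onto $\ker(L_\sigma+L_\tau)$. Hence the number of cycles is $\operatorname{null}(L_\sigma+L_\tau)+1$.

*Proof.* Fix $x$. Walking along the path shows that exactly one labelling has $\lambda(\alpha)=0$, is constant on each edge of $\mu_\sigma$, and satisfies $\lambda(u^0)+\lambda(u^1)=x_u$ for all $u$. It has $\lambda(u^0)=(L_\sigma x)_u$ and $\lambda(\omega)=\sum_u x_u$. It equals the corresponding labelling for $\tau$ exactly when $L_\sigma x=L_\tau x$. ∎

**Corollary 7.** For fixed $\sigma$ on $n$ vertices, at most $(2n+2)^{4r}$ signed orders $\tau$ satisfy $\operatorname{rank}(L_\sigma+L_\tau)=r$.

*Proof.* There are $n+1-r$ cycles. If $g$ edges of $\mu_\tau$ lie outside $\mu_\sigma$, there are at most $n+1-g/2$ cycles. So $g\le2r$, and these $g$ edges determine $\mu_\tau$. ∎

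## 3. Proof of Theorem 2

**Proposition 8.** For every graph $G$ on $m\ge1$ vertices, $\operatorname{tmr}(T_G)=\operatorname{mr}(G)$.

*Proof.* Let $V=\{v_1,\dots,v_m\}$ and $W=\{w_1,\dots,w_{m-1}\}$. Let $\tau$ be the order defining $T_G$, with all signs zero. Let $B$ be the adjacency matrix of $G$, padded with zero rows and columns on $W$. Then $B+L_\tau$ represents $T_G$. Keeping the order $\tau$ and varying the signs on $V$ gives $\operatorname{tmr}(T_G)\le\operatorname{mr}(G)$.

For the reverse inequality, fix any $\sigma$ and put
$$F=L_\tau+L_\sigma,\qquad M=B+F,\qquad K_0=\{x\in\ker F:x_V=0\},\qquad k=\dim K_0.$$
We must show that $\operatorname{rank}M\ge\operatorname{mr}(G)$.

**Claim.** Some diagonal matrix $D$ supported on $V$ satisfies $\operatorname{null}(F+D)\ge2k+1$.

*Proof of the claim.* Colour $\mu_\tau$ blue and $\mu_\sigma$ red. Call the pairs $v^0v^1$ with $v\in V$ *chords*. By Lemma 6, the graph formed by the blue edges, red edges and chords has $k+1$ components. By the definition of $\tau$, every blue edge contains an end of a chord. In particular, every component contains a chord.

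Flipping the sign of $v\in V$ in $\sigma$ changes only the entry $F_{vv}$ of $F$. In the graph, it exchanges the attachments of the two red edges at $v^0$ and $v^1$. This preserves the vertex sets of the components and affects only one component. By Lemma 6, it suffices to show that flips can produce at least two red–blue cycles in each component.

Suppose instead that some component is a single red–blue cycle whatever flips are made. Draw it as an oriented circle, with its $\ell\ge1$ chords inside. Call a point *forward* if the edge leaving it is red.

If the ends of a chord $v^0v^1$ were both forward or both not forward, their red edges would lie on different arcs between $v^0$ and $v^1$. Flipping $v$ would then split the cycle in two. Hence, after any flips,

$(*)$ exactly one end of every chord is forward.

The two red edges at a chord therefore lie on the same arc, which we call its *red side*. Flipping the chord reverses the interior of that arc. If a second chord crossed it, exactly one end of the second chord would change status, contradicting $(*)$. So no two chords cross.

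The chords thus cut the disc into $\ell+1$ faces. Each chord borders just one face on its non-red side. So some face lies on the red side of every chord bordering it.

Each circular arc on the boundary of this face begins and ends with a red edge, and has no chord end in its interior. Every blue edge contains a chord end, so each such arc is a single red edge. The boundary is therefore a cycle of red edges and chords. This is impossible, because the red edges and all the pairs $u^0u^1$ form a path. The claim follows.

Now let $Y=\{x:(Fx)_W=0\}$. The columns of $F$ indexed by $W$ have rank $m-1-k$, and by symmetry so do the corresponding rows. Thus $\dim Y=m+k$. Both $\ker M$ and $\ker(F+D)$ lie in $Y$, so their intersection $I$ satisfies
$$\dim I\ge\operatorname{null}M+(2k+1)-(m+k).$$
Every $x\in I$ has $(B+D)x=0$. The kernel of the map $x\mapsto x_V$ on $I$ lies in $K_0$. Therefore the $V\times V$ block of $B+D$ has nullity at least
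$$\dim I-k\ge\operatorname{null}M+1-m.$$
Its rank is at most $2m-1-\operatorname{null}M=\operatorname{rank}M$, as required. ∎

We have $\operatorname{mr}(G+K_2)=\operatorname{mr}(G)+1$, and this is attained with the all-ones block on $K_2$. Padding with zeros gives a minimising matrix for $T_{G+K_2}$ with a nonzero diagonal entry. Theorem 2 follows from Lemma 5. ∎

## 4. Proof of Theorem 1

The problem $\operatorname{inv}(T)\le k$ is in NP, since at most $\binom n2$ inversions are ever needed. We reduce from 3-colourability. The first step adapts Peeters' reduction [14] to matrix completion.

Let $H$ be a graph with at least one vertex. Attaching a new triangle at each vertex does not affect 3-colourability, so assume that every vertex lies in a triangle. Let $S=\{i,i':i\in V(H)\}$. Call a symmetric $S\times S$ matrix $P$ *admissible* if:

- $P_{ii'}=1$ for every $i$;
- for every edge $ij$ of $H$, all four entries between $\{i,i'\}$ and $\{j,j'\}$ vanish.

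Call the remaining two-element subsets of $S$ *free*, and let $p$ be their number. Let $\rho$ be the least rank of an admissible matrix.

**Step 1: $\rho\ge3$, with equality if and only if $H$ is 3-colourable.**

For a triangle $ijl$, rows $i,j,l$ and columns $i',j',l'$ form an identity matrix. So $\rho\ge3$. Given a 3-colouring, assign to $i$ and $i'$ the unit vector of $\mathbb F_2^3$ indexed by the colour of $i$. The Gram matrix is admissible and has rank 3.

Conversely, let $P$ be admissible of rank 3. Since 3 is odd, the factorisation theorem makes $P$ the Gram matrix of vectors $z_s\in\mathbb F_2^3$. For a triangle $ijl$, the vectors $z_j,z_l$ are independent. Both $z_i$ and $z_{i'}$ are nonzero and orthogonal to them. Hence $z_i=z_{i'}$, and this vector has odd weight. Two orthogonal odd-weight vectors in $\mathbb F_2^3$ are distinct unit vectors. So $i\mapsto z_i$ is a proper 3-colouring.

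**Step 2: moving the free entries to the diagonal.**

Define a graph $G$ as follows. Start with the vertex set $S$ and the edges $ii'$. For each free pair $e$, add vertices $a_e,a'_e,b_e$. Join each of $a_e,a'_e$ to $b_e$ and to both elements of $e$. We show that
$$\operatorname{mr}(G)=2p+\rho.\tag{1}$$

Let $Q$ be the adjacency matrix of $G$ with an arbitrary diagonal. Fix $e$, and obtain $Q_0$ by setting the diagonal entries at $a_e,a'_e$ to zero. These two rows of $Q_0$ are equal, so deleting either index preserves its rank. We check that $\operatorname{rank}Q_0\le\operatorname{rank}Q$.

- If one of the two entries was already zero, deleting the other index leaves a principal submatrix of $Q$.
- If both were one, let $Q_1$ be $Q$ with both indices deleted. In $Q$, add row and column $a_e$ to row and column $a'_e$. The only nonzero entry of row $a'_e$ is now in column $a_e$. Hence $\operatorname{rank}Q=2+\operatorname{rank}Q_1\ge\operatorname{rank}Q_0$.

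So, in minimising the rank, we may set all these entries to zero and delete every $a'_e$. The block on $\{a_e,b_e\}$ is then $\left(\begin{smallmatrix}0&1\\1&\beta_e\end{smallmatrix}\right)$, with inverse $\left(\begin{smallmatrix}\beta_e&1\\1&0\end{smallmatrix}\right)$. Taking the Schur complement of these blocks gives rank
$$2p+\operatorname{rank}\Big(Q[S]+\sum_e\beta_e\mathbf 1_e\mathbf 1_e^{\mathsf T}\Big).$$
As the $\beta_e$ and the diagonal of $Q[S]$ vary, the matrix in parentheses ranges over exactly the admissible matrices. This proves (1).

By Theorem 2, $\operatorname{inv}(T_{G+K_2})=2p+\rho+1$. This is at least $2p+4$, with equality if and only if $H$ is 3-colourable. The construction takes polynomial time, so both statements of Theorem 1 follow. ∎

## 5. Proof of Theorem 3

We apply the second moment method to the $N=2^nn!$ signed orders. Implied constants are absolute.

Let ${c\brack a}$ be the number of $a$-dimensional subspaces of $\mathbb F_2^c$. We use the standard bounds
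$$2^{a(c-a)}\le{c\brack a}\le4\cdot2^{a(c-a)}\quad(0\le a\le c),\qquad |GL_a(\mathbb F_2)|\ge2^{a^2}/4.$$

Let $M$ be a uniformly random symmetric $n\times n$ matrix, and put $c=\operatorname{null}M$. The probability that $M$ vanishes on a fixed $a$-dimensional subspace is $p_a=2^{-an+\binom a2}$. So $m_a:=\mathbb E{c\brack a}={n\brack a}p_a$ satisfies
$$2^{-a(a+1)/2}\le m_a\le4\cdot2^{-a(a+1)/2}\qquad(0\le a\le n).\tag{2}$$
A random symmetric matrix of any size is invertible with probability at least $\prod_{i\text{ odd}}(1-2^{-i})\ge1/3$ (MacWilliams [13]). Summing over the possible kernels gives
$$P_k:=\Pr(c=k)\ge m_k/3.\tag{3}$$

In the next two lemmas, $F$ is a fixed symmetric matrix of rank $r$, and $c'=\operatorname{null}(M+F)$.

**Lemma 9.** If $a,b\le n/6$ and $a+b\le r$, then
$$\mathbb E\left({c\brack a}{c'\brack b}\right)=m_am_b\,(1+O(\delta)),\qquad\text{where }\delta=2^{a+b-r}+2^{-n/2}.$$

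*Proof.* We sum $\Pr(MK=0,\ (M+F)K'=0)$ over subspaces $K,K'$ of dimensions $a,b$. Let $J=K\cap K'$ and $j=\dim J$. The event prescribes $M$ on $K+K'$. This prescription is well defined and extends to a symmetric matrix exactly when
$$J\subseteq\ker F\qquad\text{and}\qquad x^{\mathsf T}Fy=0\ \text{ for all }x\in K,\ y\in K'.$$
Call such pairs *compatible*. The probability is $p_{a+b-j}$ for compatible pairs and zero otherwise.

Let $X,Y$ be independent uniform $n\times a$ and $n\times b$ matrices. Fourier inversion gives
$$\Pr(X^{\mathsf T}FY=0)=2^{-ab}\sum_{C\in\mathbb F_2^{a\times b}}2^{-r\operatorname{rank}C}=2^{-ab}\big(1+O(2^{a+b-r})\big),\tag{4}$$
since at most $4\cdot2^{s(a+b-s)}$ matrices $C$ have rank $s$.

*The case $j=0$.* The matrix $FX$ has rank $a$ with probability at least $1-2^{a-r}$. Given such an $X$, the event $X^{\mathsf T}FY=0$ has probability $2^{-ab}$. Conditioned on it, the columns of $Y$ are independent and uniform in a space of dimension $n-a$. The columns of $(X\ Y)$ are then linearly dependent with probability at most $2^{2a+b-n}\le2^{-n/2}$.

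Combining this lower bound with the upper bound (4), the number of compatible pairs with $j=0$ is
$${n\brack a}{n\brack b}2^{-ab}(1+O(\delta)).$$
Since $p_{a+b}=2^{ab}p_ap_b$, they contribute $m_am_b(1+O(\delta))$.

*The case $j\ge1$.* There are at most $4\cdot2^{j(n-r-j)}$ choices of $J$. The matrix $F$ induces a form of rank $r$ on $\mathbb F_2^n/J$. Put $a'=a-j$ and $b'=b-j$. Applying (4) in the quotient and dividing by the numbers of ordered bases, each $J$ gives
$$O\big(2^{(n-j)(a'+b')-a'b'-a'^2-b'^2}\big)$$
compatible pairs. Multiplying these two counts by $p_{a+b-j}$ and using (2), the contribution is
$$O\big(m_am_b\,2^{-j(r-a-b)-(3j^2-j)/2}\big).$$
The sum over $j\ge1$ is $O(m_am_b\delta)$. ∎

**Lemma 10.** Let $1\le k\le n/18$ and $R=\Pr(c=c'=k)$.

1. If $1\le r\le3k/2$, then $R=O(2^{-rk/8}P_k)$.
2. If $r>3k/2$, then $R=O(2^{-k^2/8}P_k)$.
3. If $r\ge7k$, then $R\le(1+O(2^{-k}))P_k^2$.

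*Proof.* (1) Condition on $c=k$. Then $\operatorname{im}M$ is a uniform subspace of codimension $k$. Put $e=\dim(\operatorname{im}M\cap\operatorname{im}F)$.

The matrix $F$ maps $\ker(M+F)$ into $\operatorname{im}M\cap\operatorname{im}F$. The kernel of this map is $\ker M\cap\ker F$, which has dimension $k-r+e$. So $c'\le k-r+2e$, and $c'=k$ forces $e\ge h:=\lceil r/2\rceil$. By a union bound over the $h$-dimensional subspaces of $\operatorname{im}F$, this has probability at most
$${r\brack h}2^{-hk}\le4\cdot2^{h(r-h-k)}\le4\cdot2^{-rk/8}.$$

(2) Apply Lemma 9 with $a=k$ and $b=\lfloor k/2\rfloor$. This gives $R=O(m_km_b)$. Now use (2) and (3).

(3) Put $\theta_i=(-1)^i2^{\binom i2}{k+i\brack k}$ and
$$w(c)=\sum_{i=0}^{2k}\theta_i{c\brack k+i}.$$
For $c\ge k$ we have ${k+i\brack k}{c\brack k+i}={c\brack k}{c-k\brack i}$. For $d\ge1$, induction on $h$ gives
$$\sum_{i=0}^h(-1)^i2^{\binom i2}{d\brack i}=(-1)^h2^{\binom{h+1}2}{d-1\brack h}.$$
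It follows that $w(c)\ge\mathbf 1_{c=k}$, and that the untruncated sum defining $w(c)$ equals $\mathbf 1_{c=k}$.

By (2), $|\theta_i|m_{k+i}\le16\cdot2^{-i}m_k$. Hence $\mathbb Ew(c)=P_k+O(2^{-2k}m_k)$. Applying Lemma 9 termwise, with $a,b\le3k$, yields
$$R\le\mathbb E\big(w(c)w(c')\big)=(\mathbb Ew(c))^2+O(2^{-k}m_k^2).$$
The result follows from (3). ∎

Now let $A$ be a uniformly random tournament matrix, including its diagonal. It represents a uniformly random tournament $T$, and each $M_\sigma=A+L_\sigma$ is a uniform symmetric matrix.

**Lower bound.** Let $k'=\lfloor\kappa+\varepsilon\rfloor+1$. The probability that some $M_\sigma$ has nullity at least $k'$ is at most $Nm_{k'}\le4\cdot2^{-\varepsilon\kappa}=o(1)$. Lemma 5 gives the lower bound on $\operatorname{inv}(T)$.

**Upper bound.** Let $k=\lfloor\kappa-\varepsilon\rfloor$, and let $Z$ count the signed orders with $\operatorname{null}M_\sigma=k$. By (2) and (3),
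$$\mathbb EZ=NP_k\ge2^{\varepsilon k}/3\to\infty.$$
Group the pairs $(\sigma,\tau)$ by $r=\operatorname{rank}(L_\sigma+L_\tau)$, which is zero only when $\sigma=\tau$. Corollary 7 and Lemma 10 give
$$\mathbb EZ^2\le(1+o(1))(\mathbb EZ)^2+\mathbb EZ\cdot O\Big(1+\sum_{r\ge1}(2n+2)^{4r}2^{-rk/8}+k(2n+2)^{28k}2^{-k^2/8}\Big).$$
Since $k/\log n\to\infty$, the last factor is $O(1)$. By Chebyshev's inequality, $Z>0$ with high probability.

It remains to exclude a zero diagonal. A uniform symmetric matrix with zero diagonal is a uniform alternating form. It vanishes on a fixed $k$-dimensional subspace with probability $2^{\binom{n-k}2-\binom n2}=2^kp_k$. So the expected number of $M_\sigma$ with zero diagonal and nullity at least $k$ is at most
$$N2^{k-n}m_k=2^{O(\kappa)-n}=o(1).$$
With high probability, Lemma 5 therefore gives $\operatorname{inv}(T)=\operatorname{tmr}(T)\le n-k$. ∎

## 6. Proof of Theorem 4

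For a tournament matrix $A$, let $\nu(A)=\max_\sigma\operatorname{null}(A+L_\sigma)$. Let $f(n)$ be the minimum of $\nu(A)$ over $n\times n$ tournament matrices, with $f(0)=0$. By Lemma 5,
$$\operatorname{inv}(n)\le n+1-f(n).$$
We will gain about $\frac12\log n$ in nullity while using only about half of the vertices, and then iterate.

**Lemma 11.** Partition the vertices as $R\cup Z$, and let $\rho$ be a signed order of $R$. Put $M=A[R]+L_\rho$ and $C=A[Z,R]+\mathbf J$, where $\mathbf J$ is the all-ones matrix. Let $K=\ker M\cap\ker C$ and $e=\operatorname{null}M-\dim K$. Then
$$\nu(A)\ge\dim K+f(|Z|-e).$$

*Proof.* First suppose $e=0$. Then $C=YM$ for some $Y$. If $\sigma$ is $\rho$ followed by a signed order $\tau$ of $Z$, then
$$A+L_\sigma=\begin{pmatrix}M&C^{\mathsf T}\\C&A[Z]+L_\tau\end{pmatrix}.$$
This is congruent to $M\oplus(A'+L_\tau)$, where $A'=A[Z]+YMY^{\mathsf T}$ is a tournament matrix. Choose $\tau$ optimally for $A'$.

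In general, choose a set $B\subseteq Z$ of $e$ rows of $C$ that are independent as functionals on $\ker M$. Append $B$ to $\rho$ arbitrarily, and let $M'$ be the resulting matrix on $R\cup B$.

If $(y,b)\in\ker M'$, then $My+C_B^{\mathsf T}b=0$. Pairing with all vectors of $\ker M$ gives $b=0$. Then $My=0$ and $C_By=0$, so $y\in K$. Thus $\ker M'=K\times\{0\}$, and the first case applies to $R\cup B$. ∎

Taking $|R|=1$ and choosing the sign so that $M=(1)$ shows that $f$ is nondecreasing.

**Proposition 12.** For integers $m\ge0$ and $t\ge1$, $\;f(2m+8\cdot4^t)\ge f(m)+t$.

*Proof.* Put $q=2^t$ and $h=2q^2$. Let $A$ be a tournament matrix on $2m+8q^2$ vertices. Partition them as $R\cup Z$ with $|Z|=m+q$. The space
$$U=\Big\{x:\ x_Z=0,\ (Ax)_Z=0,\ \sum_vx_v=0\Big\}$$
has dimension at least $8q^2-2q-1\ge3h$.

Let $X$ be a matrix with $t$ columns, all in $U$, and write $X_v$ for its row $v$. Define a multigraph $\Gamma_X$ on the whole of $\mathbb F_2^t$. For each $v\in R$ it has one edge, possibly a loop, joining $(AX)_v$ to $(AX)_v+X_v$.

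**Step 1: some $\Gamma_X$ is connected and has all degrees even.**

Call $S\subseteq R$ *good* if the $2|S|$ functionals $x_v,(Ax)_v$ with $v\in S$ are independent on $U$. If a good set $S$ of size $h$ exists, put $U'=U$.

Otherwise take a maximal good set, and let $U'\subseteq U$ be the common kernel of its functionals. Then $\dim U'\ge h$. By maximality, $x_v$ and $(Ax)_v$ are dependent on $U'$ for every $v\in R$. Choose $S\subseteq R$ of size $h$ such that the functionals $x_v$, $v\in S$, are independent on $U'$. For $v\in S$, the functional $(Ax)_v$ equals $0$ or $x_v$ on $U'$.

Choose the columns of $X$ independently and uniformly from $U'$. The $h$ edges indexed by $S$ are mutually independent. In the first case, each joins two independent uniform points. In the second, each joins $0$ to a uniform point. Either way, each crosses any fixed nontrivial cut with probability at least $1/q$. Hence
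$$\Pr(\Gamma_X\text{ is disconnected})\le2^q\exp(-h/q)<2^{-q}.$$

For the degrees, expose the columns one at a time. After $j$ columns, group the $2|R|$ edge-ends by the first $j$ coordinates of their locations. There are at most $2^j$ groups, and for $j=0$ the only group has even size. If all groups have even size, keeping this property imposes at most $2^j$ homogeneous linear conditions on the next column. Therefore
$$\Pr(\text{all degrees are even})\ge\prod_{j=0}^{t-1}2^{-2^j}>2^{-q}.$$
So some $X$ has both properties. Fix it. Connectivity implies that the rows $X_v$ span $\mathbb F_2^t$, so $X$ has rank $t$.

**Step 2: an order from an Euler circuit.**

Order $R$ along an Euler circuit of $\Gamma_X$ starting at $0$. Just before traversing edge $v$, the circuit is at $\sum_{w<v}X_w$. This is an end of that edge, so for some sign $d_v$,
$$(AX)_v=\sum_{w<v}X_w+d_vX_v.$$
We obtain a signed order $\rho$ of $R$ with $(A[R]+L_\rho)X_R=0$.

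**Step 3: bounding the rest of the kernel.**

Among all signed orders of $R$ satisfying this equation, choose $\rho$ to minimise the nullity of $M=A[R]+L_\rho$. We claim that $\operatorname{null}M\le q$.

Let $u$ be the indicator vector of an interval of $\rho$ with $u^{\mathsf T}X_R=0$. Reversing this interval and flipping its signs replaces $M$ by $M+uu^{\mathsf T}$, which still annihilates $X_R$. If $u\notin\operatorname{im}M$, this lowers the nullity. So $u\in\operatorname{im}M$, and $u^{\mathsf T}y=0$ for all $y\in\ker M$.

Thus, whenever two prefix sums of the rows of $X_R$ agree, the corresponding prefix sums of every $y\in\ker M$ agree. The former take at most $q$ values, and $y$ is determined by its prefix sums. This proves the claim.

Finally, the definition of $U$ gives $(A[Z,R]+\mathbf J)X_R=0$. Lemma 11 applies with $\dim K\ge t$ and $e\le q$. Hence $\nu(A)\ge t+f(m)$. ∎

Put $n_i=i\,2^{i+3}$, so that $n_i=2n_{i-1}+8\cdot2^i$. Proposition 12 and monotonicity give $f(n_i)\ge f(n_{i-1})+\lfloor i/2\rfloor$. Summing yields $f(n)\ge\lfloor i^2/4\rfloor$ for all $n\ge n_i$. We may take $i=\log n-\log\log n-O(1)$, which proves Theorem 4. ∎

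## References

1. N. Alon, E. Powierski, M. Savery, A. Scott, E. Wilmer, Invertibility of digraphs and tournaments, *SIAM J. Discrete Math.* 38 (2024), 327–347.
2. D. Antony, L. S. Chandran, D. Jacob, R. B. Sandeep, Parameterized algorithms for $k$-Inversion, arXiv:2604.05528.
3. G. Aubian, F. Havet, F. Hörsch, F. Klingelhoefer, N. Nisse, C. Rambaud, Q. Vermande, Problems, proofs, and disproofs on the inversion number, *Electron. J. Combin.* 32(1) (2025), P1.42.
4. V. Bafna, P. A. Pevzner, Genome rearrangements and sorting by reversals, *SIAM J. Comput.* 25 (1996), 272–289.
5. J. Bang-Jensen, J. C. F. da Silva, F. Havet, On the inversion number of oriented graphs, *Discrete Math. Theor. Comput. Sci.* 23(2) (2022).
6. N. Behague, J. Cromwell, On the failure of additivity of inversion numbers for dijoins, arXiv:2610.13798.
7. N. Behague, T. Johnston, N. Morrison, S. Ogden, A note on inverting the dijoin of oriented graphs, arXiv:2404.10663.
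8. H. Belkhechine, M. Bouaziz, I. Boudabbous, M. Pouzet, Inversion dans les tournois, *C. R. Math.* 348 (2010), 703–707.
9. C. Buchanan, A. Clifton, E. Culver, J. Nie, J. O'Neill, P. Rombach, M. Yin, Odd covers of graphs, *J. Graph Theory* 104 (2023), 420–439.
10. C. Buchanan, C. Purcell, P. Rombach, Subgraph complementation and minimum rank, arXiv:2101.06180.
11. M. Cohn, A. Lempel, Cycle decomposition by disjoint transpositions, *J. Combin. Theory Ser. A* 13 (1972), 83–89.
12. A. Lempel, Matrix factorization over GF(2) and trace-orthogonal bases of GF($2^n$), *SIAM J. Comput.* 4 (1975), 175–186.
13. J. MacWilliams, Orthogonal matrices over finite fields, *Amer. Math. Monthly* 76 (1969), 152–164.
14. R. Peeters, Orthogonal representations over finite fields and the chromatic number of graphs, *Combinatorica* 16 (1996), 417–431.
15. K. Williams, Inverting dependently random tournaments, arXiv:2610.30185.
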